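# Exact Gauge Invariance and $\mathbb Z_k$ Order of Every Period in a Spin-1 Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao *et al.* proposed a Raman-coupled spin-1 Bose gas as a simulator of the lattice Schwinger model. At strong Raman coupling they obtained an approximate Gauss law and, numerically, ordered phases of period 2 and 3. We show that their lattice Hamiltonian has an exact U(1) gauge symmetry at all couplings, with two flavors of matter. We prove that it has a gapped $\mathbb Z_k$-ordered phase for every $k\ge2$, although the atoms interact only on site. The second flavor mediates a Casimir repulsion between gauge-field excitations, and this repulsion is strictly convex in their distance. Convexity gives the exact phase diagram without spin exchange, and a convergent contour expansion shows that each phase survives weak spin exchange. We also find an exactly solvable disordered surface, which excludes the reported first-order $\mathbb Z_2$–$\mathbb Z_3$ transition.

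*Introduction —* Local symmetry is the defining feature of a gauge theory, and it is difficult to build into a quantum simulator. Cold-atom experiments have imposed the U(1) Gauss law through energy constraints [1] and through spin-changing collisions [2]. The second route rests on the idea that angular-momentum conservation can enforce gauge invariance [3]. Gao *et al.* [4] proposed a scheme that needs only one spin-1 species. After projecting out an upper dressed state, they obtained a quantum link model with an extra matter interaction. Diagonalization on 18 sites showed a $\mathbb Z_3$ phase besides the usual $\mathbb Z_2$ phase.

The projected model is the hard-boson chain of Fendley, Sengupta and Sachdev [5]. Its known crystals have period 2 or 3, and their melting has been studied on thousands of sites [6]. Longer periods are usually obtained from repulsion of longer range [7,8]. Fluctuations are another possible source, as in the low-temperature expansion of Ref. [9] and the $1/S$ expansion of Ref. [10]. Casimir forces between immobile defects that cut a quantum Ising chain were recently evaluated numerically [11].

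Here we treat the Hamiltonian of Ref. [4] without the projection. The discarded state turns out to be a second matter flavor, whose zero-point motion produces crystals of every period. We prove long-range order and a volume-independent gap in each of them. The proofs are in the Supplemental Materials (SM), and all quoted numbers follow from closed formulas.

*Model —* We start from the rotating-frame Hamiltonian of Ref. [4], in which bare tunneling is neglected:

$$
\begin{aligned}
H={}&\sum_j\Big[p'F^z_j+q(n_{j,1}+n_{j,-1})+\lambda\big(b^\dagger_{j,1}b_{j+1,-1}+\text{h.c.}\big)\Big]\\
&+\sum_j\Big[\tfrac{U_0}{2}n_j(n_j-1)+\tfrac{U_2}{2}\big(\mathbf F_j^2-2n_j\big)\Big].
\end{aligned}\tag{1}
$$

Here $b_{j,\sigma}$ annihilates an atom of spin $\sigma$ on site $j$, and $n_j$ and $\mathbf F_j$ are the local number and spin. The parameters $p'$, $q$ and $\lambda$ are the detuning, the quadratic Zeeman shift and the Raman coupling. On bond $j$, which joins sites $j$ and $j+1$, define

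$$
\begin{aligned}
G_j&=n_{j,1}+n_{j+1,-1}+\tfrac12(n_{j,0}+n_{j+1,0})-1\\
&=\tfrac12(n_j+F^z_j)+\tfrac12(n_{j+1}-F^z_{j+1})-1 .
\end{aligned}\tag{2}
$$

All terms of $H$ except the Raman term conserve every $n_j$ and $F_j^z$. The Raman term on bond $j$ moves an atom between two modes that enter only $G_j$, and only through their sum. Hence **$[H,G_j]=0$ for all parameters and fillings**.

The sum $n_{j,1}+n_{j+1,-1}$ counts both dressed states, whereas the Gauss operator of Ref. [4] counts only the lower one. The gauge violation reported there at small $\lambda$ is therefore the population of a second matter flavor.

As in Ref. [4], we work in the sector $G_j=0$ and omit the decoupled state with all $n_{j,0}=1$. "Ground state" always refers to this sector. Each site then holds either no spin-0 atom or a *pair* of them, and $d_j$ projects on a pair at site $j$. A bond next to a pair is empty. Every other bond holds one atom, at its left end ($l$) or its right end ($r$). For $p'=0$ and $L$ bonds (SM, Sec. I),

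$$
H=qL+H_0+g\sum_jV_j,\qquad
H_0=-\lambda\sum_jX_j+W\sum_jP_j-\nu\sum_jd_j,\tag{3}
$$

$$
W\equiv4J=U_0-U_2,\qquad \nu=2q-U_0,\qquad g=-\sqrt2\,U_2 .
$$

The operator $X_j$ exchanges $l$ and $r$ on bond $j$. The projector $P_j$ selects the state $rl$ of the two bonds meeting at site $j$, and $V_j$ converts that state into a pair and back. We assume $\lambda,W>0$. The effective model of Ref. [4] is the limit $\lambda\to\infty$ at fixed $m=\nu/2-\lambda$.

*Phase diagram —* The operator $H_0$ conserves the positions of the pairs. Two consecutive pairs at distance $a\ge2$ enclose a *cell* with $a-2$ atoms. These atoms form a transverse-field Ising chain with opposite fixed boundary spins, a free-fermion problem [12,13].

Let $s_1<\dots<s_{a-1}$ be the singular values of the $(a-1)\times(a-1)$ upper bidiagonal matrix with $J$ on the diagonal and $\lambda$ above it. Write $\mu_a=s_1$. The lowest energy of the cell is $\mathcal E_a-\nu$, where

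$$
\mathcal E_a=J(a-3)-\sum_{\alpha=1}^{a-1}s_\alpha+2\mu_a .\tag{4}
$$

Define $\nu_1=\infty$ and $\nu_k=(k+1)\mathcal E_k-k\,\mathcal E_{k+1}$ for $k\ge2$. Write $\Delta^2f_a=f_{a+1}-2f_a+f_{a-1}$.

**Theorem 1.** *For all $\lambda,W>0$ and $a\ge3$,*

$$
0<\Delta^2\mu_a\le\Delta^2\mathcal E_a\le2\Delta^2\mu_a .\tag{5}
$$

*The thresholds $\nu_k$ decrease strictly to a finite limit $\nu_\infty$. For $\nu_k<\nu<\nu_{k-1}$, the ground state of $H_0$ is the crystal with one pair on every $k$th site. For $\nu<\nu_\infty$ it has no pairs in the bulk.*

The $\mathbb Z_k$ window has width $k\Delta^2\mathcal E_k\le2kJ(J/\lambda)^{k-3}$ for $k\ge3$. All windows with $k\ge4$ thus close as $\lambda\to\infty$, which is why the projected model misses them. They are wide at the Ising point $\lambda=J$, where

$$
\mathcal E_a=J\big[a-2-\csc\theta_a+4\sin\theta_a\big],\qquad\theta_a=\frac{\pi}{4a-2}.\tag{6}
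$$

| $k$ | 2 | 3 | 4 | 5 | 6 | $\infty$ |
|---|---|---|---|---|---|---|
| $\nu_k/J$ | 2 | 0.8116 | 0.2373 | −0.0980 | −0.3174 | $2/\pi-2$ |
| width$/J$ | $\infty$ | 1.188 | 0.574 | 0.335 | 0.219 | $\simeq23\pi/(12k^2)$ |

Spin exchange creates, destroys and moves pairs, so the stability of these crystals requires proof. Standard quantum Pirogov–Sinai theorems [14] perturb a classical Hamiltonian. They do not apply directly, because the crystals here exist only through quantum fluctuations and long cells can be gapless.

We use the *pinned chain*, which has pairs fixed on its two end sites and a length $L$ divisible by $k$. Inside the $k$th window, set

$$
\delta=\min\Big\{\frac{\nu-\nu_k}{k(k+1)},\ \frac{\nu_{k-1}-\nu}{k(k-1)},\ \frac{2(s_2-s_1)}{k}\Big\}>0 .\tag{7}
$$

The $s_\alpha$ are those of $a=k$. For $k=2$ only the first entry is kept.

**Theorem 2.** *Let $\lambda,W>0$, $k\ge2$ and $\nu_k<\nu<\nu_{k-1}$. Let $V_j$ be the spin exchange, or the translates of any gauge-invariant Hermitian operator of norm at most 1 on $R$ consecutive bonds. There are $c,c'>0$, depending only on $k$ and $R$, such that for $|g|\le c\delta$:*

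*(i) The pinned chain has a unique ground state with a gap of at least $c'\delta$, for every $L$.*

*(ii) With $C$ independent of $L$ and $j$,*

$$
\big|\langle d_j\rangle-\mathbf 1_{k\mid j}\big|\le C|g| .\tag{8}
$$

*(iii) The thermodynamic limit exists and is $k$-periodic. If $C|g|<1/2$, its translates are $k$ distinct gapped ground states.*

Thus Eq. (1) has a $\mathbb Z_k$ phase for every $k$. Since $V_j$ is general, these phases also tolerate a small detuning $p'$.

The constant $c$ is not optimized, so we add an explicit bound covering the $^{87}$Rb value $U_2/U_0\approx-0.5\%$ [4]. Suppose $|U_2|\le0.005\,U_0$, and take $\lambda=W/4.16$ and $\nu=0.596\lambda-g^2/(0.16\lambda)$. Then, on average, more than 84% of the bonds in the ground state of the pinned chain lie in cells of length exactly 4 (SM, Sec. IV).

*Exact eigenstates —* Equation (3) also has solvable states at arbitrary spin exchange. They extend Lesanovsky's solution of the hard-boson chain [15] to finite $\lambda$. For a set $D$ of nonadjacent sites, let $|D\rangle$ have pairs on $D$. On all remaining bonds it has the lower dressed state $(|l\rangle+|r\rangle)/\sqrt2$.

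**Theorem 3.** *Let $g\ne0$ and $\nu=2\lambda-g^2/W$. On a ring the unique ground state is*

$$
|\Psi\rangle\propto\sum_D\big(-W/2g\big)^{|D|}\,|D\rangle .\tag{9}
$$

*The infinite chain has exactly one periodic ground state. It is translation invariant, and its pair correlation length obeys $\xi^{-1}=2\,\mathrm{arsinh}(|g|/W)$.*

This surface separates the $\mathbb Z_2$ region of Theorem 2 from all the others, and no two phases coexist on it. Hence there is no direct first-order $\mathbb Z_2$–$\mathbb Z_3$ transition at any $U_2\neq0$. The same proof applies to the projected model. It agrees with Refs. [5,6] and corrects the first-order line drawn in Ref. [4].

Replacing the lower dressed state by the upper one gives a second exact eigenstate, at $\nu=-2\lambda-g^2/W$. It is a matrix product state of bond dimension 2. Like a quantum scar, it lies at an extensive distance from both edges of the spectrum.

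*Summary and discussion —* The Raman-coupled spin-1 chain is an exact two-flavor U(1) gauge theory with gapped crystals of every period. These require no ingredient beyond the setup of Ref. [4], and the $\mathbb Z_4$, $\mathbb Z_5$ and $\mathbb Z_6$ windows are wide at $\lambda\approx U_0/4$.

Two questions remain open. First, the range of $U_2$ in Theorem 2 depends on $k$. At the rubidium coupling we have proved dominant local period-4 order, but not long-range order. Second, we have not classified the melting transitions at $U_2\ne0$. By analogy with Refs. [5,6], floating phases may separate neighboring crystals.

---

# Supplemental Materials

Section I derives Eq. (3). Sections II, III and V prove Theorems 1, 2 and 3. Section IV proves the bound at the rubidium coupling.

## I. Gauge-invariant model

The parities $(-1)^{n_{j,0}}$ are conserved, and $G_j=0$ makes them all equal. Odd parity gives the omitted state. For even parity a bond has four states:

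- $|l\rangle=b^\dagger_{j,1}|0\rangle$;
- $|r\rangle=-b^\dagger_{j+1,-1}|0\rangle$;
- $|\triangleleft\rangle$, empty with a pair on its left site;
- $|\triangleright\rangle$, empty with a pair on its right site.

The sector is the subspace of $\bigotimes_j\mathbb C^4$ annihilated by all

$$C_j=|\triangleright\rangle\langle\triangleright|_{j-1}-|\triangleleft\rangle\langle\triangleleft|_j .$$

In Theorem 2, "gauge-invariant" means commuting with every $C_j$.

A site can be doubly occupied only in the spin states $|1,-1\rangle$ and $|0,0\rangle$. On these two states the interaction equals $U_0+U_2-3U_2|S\rangle\langle S|$, with the singlet

$$|S\rangle=\sqrt{2/3}\,|1,-1\rangle-\sqrt{1/3}\,|0,0\rangle .$$

Its diagonal elements are $U_0-U_2$ and $U_0$, and its off-diagonal element is $\sqrt2U_2$. Creating a pair removes two atoms of Zeeman energy $q$ each. With the sign chosen in $|r\rangle$, this gives Eq. (3) with $V_j=|\triangleright\triangleleft\rangle\langle rl|+\text{h.c.}$

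We assign the energy $-\nu/2$ to each of $\triangleleft$ and $\triangleright$. The pinned chain has bonds $0,\dots,L-1$, begins with $\triangleleft$ and ends with $\triangleright$. It includes those $V_j$ that fit inside it.

## II. Convexity of the cell energy

**Spectrum of a cell.** Consider $\ell=a-2$ atoms. Put $Z=|r\rangle\langle r|-|l\rangle\langle l|$, and fix $Z_0=-1$ and $Z_{\ell+1}=1$. The projector on $rl$ is $(1+Z_i)(1-Z_{i+1})/4$, and its linear terms telescope. Apart from $-\nu$, the cell Hamiltonian is

$$
J(\ell-1)-J\sum_{i=0}^{\ell}Z_iZ_{i+1}-\lambda\sum_{i=1}^{\ell}X_i .
$$

The variables $Z_iZ_{i+1}$ have product $-1$. In terms of them, this is the odd sector of an open Ising chain with $n=a-1$ spins, field $J$ and coupling $\lambda$.

The levels of that chain are $\sum_\alpha s_\alpha(2m_\alpha-1)$ with $m_\alpha\in\{0,1\}$ [12]. The vacuum is even at $\lambda=0$. It stays even because $\prod_\alpha s_\alpha=J^n$ never vanishes. The lowest odd level therefore gives Eq. (4), and the next one lies $2(s_2-s_1)$ higher.

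**A determinant identity.** Let $B_n$ be the bidiagonal matrix and $D_n(\omega)=\det(\omega^2+B_n^TB_n)$. The matrices $B_n^TB_n$ are the leading blocks of one Jacobi matrix. Hence their eigenvalues are simple and interlace strictly, and

$$
D_{n+1}=(\omega^2+J^2+\lambda^2)D_n-J^2\lambda^2D_{n-1},\qquad D_0=1,\quad D_1=\omega^2+J^2 .
$$

The quantity $D_{n+1}D_{n-1}-D_n^2$ equals $\lambda^2\omega^2$ at $n=1$. The recursion multiplies it by $J^2\lambda^2$ at each step. Thus

$$
D_{n+1}D_{n-1}=D_n^2+c_n^2\omega^2,\qquad c_n=\lambda^nJ^{n-1}.\tag{S1}
$$

Fix $a\ge3$, and write $t=\mu_{a+1}$, $s=\mu_a$, $u=\mu_{a-1}$. Interlacing gives $0<t<s<u<s_2$. The function

$$
b(x)=c_n\Big/\prod_{\alpha=2}^{n}(s_\alpha^2-x^2)
$$

is positive and increasing on $[0,s_2)$. Evaluating Eq. (S1) at $\omega=it$ and $\omega=iu$ gives

$$s^2-t^2=b(t)\,t,\qquad u^2-s^2=b(u)\,u .$$

Therefore

$$
2t=\sqrt{4s^2+b(t)^2}-b(t),\qquad 2u=\sqrt{4s^2+b(u)^2}+b(u).
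$$

Since $b(u)\ge b(t)\ge b(0)$, it follows that

$$
\Delta^2\mu_a=t+u-2s\ \ge\ \sqrt{4s^2+b(0)^2}-2s\ >\ 0 .\tag{S2}
$$

**The zero-point sum.** Let $\Sigma_a=\sum_\alpha s_\alpha$. For $x,y>0$,

$$\int_0^\infty\ln\frac{\omega^2+x^2}{\omega^2+y^2}\,d\omega=\pi(x-y).$$

Together with Eq. (S1), this gives

$$
\Delta^2\Sigma_a=\frac1\pi\int_0^\infty\ln\Big(1+\frac{c_n^2\omega^2}{D_n(\omega)^2}\Big)d\omega\ \ge0 .
$$

For real $\omega$ we have $D_n(\omega)\ge(\omega^2+s^2)\,c_n/b(0)$. Hence

$$
\Delta^2\Sigma_a\le\frac1\pi\int_0^\infty\ln\Big(1+\frac{b(0)^2\omega^2}{(\omega^2+s^2)^2}\Big)d\omega=\sqrt{4s^2+b(0)^2}-2s .
$$

To evaluate the last integral, factor $(\omega^2+s^2)^2+b(0)^2\omega^2$ as $(\omega^2+x^2)(\omega^2+y^2)$, where $(x+y)^2=4s^2+b(0)^2$.

By Eq. (S2), $0\le\Delta^2\Sigma_a\le\Delta^2\mu_a$. Since $\Delta^2\mathcal E_a=2\Delta^2\mu_a-\Delta^2\Sigma_a$, this proves Eq. (5).

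**The windows.** Let $\varepsilon_a=(\mathcal E_a-\nu)/a$ be the energy per bond of a cell. Then

$$
\nu_{k-1}-\nu_k=k\Delta^2\mathcal E_k>0,\qquad
\varepsilon_{a+1}-\varepsilon_a=\frac{\nu-\nu_a}{a(a+1)} .\tag{S3}
$$

In the $k$th window, $\varepsilon_a$ decreases up to $a=k$ and increases afterwards. The total energy is a sum over cells, so the period-$k$ crystal is optimal. For $\nu<\nu_\infty$ the sequence decreases throughout, so a single cell is optimal.

It remains to show that $\nu_\infty$ is finite. A product trial state shows that $\mathcal E_{\ell+2}+W$ is subadditive in $\ell$. Thus $e_\infty=\lim_a\mathcal E_a/a\ge-\lambda$ exists, and $\mathcal E_k+W\ge(k-2)e_\infty$. By convexity $\mathcal E_{k+1}-\mathcal E_k\le e_\infty$. Therefore

$$\nu_k\ge\mathcal E_k-ke_\infty\ge-W-2e_\infty .\qquad\blacksquare$$

The corner entry of $B_n^{-1}$ has modulus $\lambda^{n-1}/J^n$, so $\mu_a\le J(J/\lambda)^{a-2}$. Combined with $\Delta^2\mu_k<\mu_{k-1}$, this gives the width bound in the main text. At $\lambda=J$ the recursion gives $s_\alpha=2J\sin[(2\alpha-1)\theta_a]$, and summation yields Eq. (6).

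## III. Stability of the ordered phases

We adapt the contour method of Ref. [14] to the eigenbasis of $H_0$.

A *tiling* is a division of the chain into cells, with an eigenvector chosen in each cell. Tilings form an orthonormal basis. A cell is *good* if it has length $k$ and is in its ground state, and *bad* otherwise. Let $\Omega$ be the tiling by good cells. Let $\beta_i$ project on the tilings in which bond $i$ lies in a bad cell.

Put $\bar H_0=H_0-\varepsilon_kL$ and $\bar H=\bar H_0+g\sum_jV_j$. Good cells have zero energy under $\bar H_0$, and Eqs. (7) and (S3) give

$$
\bar H_0\ge\delta\sum_i\beta_i .\tag{S4}
$$

The same holds on any interval bounded by pairs. The projector on a good cell at a given position acts only on that cell's bonds and commutes with $\bar H_0$.

In Step 3 we fix a small $\epsilon$ depending only on $k$. Set $\tau=\delta^{-1}\ln(1/\epsilon)$ and assume

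$$
e^{\tau|g|}-1\le\epsilon^{R+2k}.\tag{S5}
$$

This condition has the form $|g|\le c\delta$.

**Step 1: time slices.** Write the Dyson series as $e^{-\tau\bar H}=\sum_ST_S$. Here $T_S$ collects the terms in which the set of indices of the $V_j$ that occur is exactly $S$. Equivalently,

$$
T_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\exp\Big[-\tau\Big(\bar H_0+g\sum_{j\in S'}V_j\Big)\Big].\tag{S6}
$$

Consider a subspace invariant under $\bar H_0$ and these $V_j$, on which $\bar H_0\ge E$. There the Dyson series gives

$$\|T_S\|\le e^{-\tau E}(e^{\tau|g|}-1)^{|S|}.$$

Inserting tilings turns $\langle\Omega|e^{-N\tau\bar H}|\Omega\rangle$ into a sum over histories $(\sigma_0,S_1,\sigma_1,\dots,S_N,\sigma_N)$ with $\sigma_0=\sigma_N=\Omega$.

Call a cell *quiet* in slice $t$ if it is a good cell of both $\sigma_{t-1}$ and $\sigma_t$, and no $V_j$ with $j\in S_t$ acts on it. The plaquette $(i,t)$ is quiet if bond $i$ lies in such a cell, and *noisy* otherwise. By Eq. (S6), $\langle\sigma_t|T_{S_t}|\sigma_{t-1}\rangle$ factorizes over the maximal noisy intervals $I$ of the slice.

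We claim that each factor has modulus at most $\epsilon^{|I|}$. Let $S_I$ be the part of $S_t$ acting in $I$. Call a bond of $I$ *far* if it is at distance at least $k$ from all bonds on which these operators act. At most $(R+2k)|S_I|$ bonds are not far.

A good cell containing a far bond is conserved during the slice. In a nonzero amplitude it would therefore be quiet, which is impossible inside $I$. So every far bond has the conserved value $\beta_i=1$. By Eqs. (S4) and (S5), the factor is at most

$$\epsilon^{\#\text{far}}\,\epsilon^{(R+2k)|S_I|}\le\epsilon^{|I|}.$$

There are at most $4^{|I|}\cdot4^{|I|}\cdot2^{|I|}=32^{|I|}$ choices of the two tilings and of $S_I$.

**Step 2: contours.** Label each quiet plaquette by the left endpoint of its cell modulo $k$. Declare all plaquettes outside the space-time rectangle quiet, with label 0. Quiet plaquettes sharing an edge then have equal labels.

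Say that two plaquettes *touch* if they share an edge or a corner. A *contour* $\gamma$ is a component of the noisy set under touching. Its complement splits into edge-connected components, namely the exterior and the holes.

Within one such component, the plaquettes touching $\gamma$ form an edge-connected set [16]. They are quiet, so they share one label. This label is determined by $\gamma$: it is the position modulo $k$ of the end of any noisy interval that faces the component.

Conversely, take mutually non-touching contours with matching labels. Every quiet horizontal run then has both ends congruent to its label, so it is filled uniquely by good cells. The remaining parts of the tilings, and the sets $S_I$, can be chosen independently on each contour. Summing over these choices gives weights with

$$
|\rho(\gamma)|\le(32\epsilon)^{|\gamma|}.\tag{S7}
$$

The weights are translation invariant. A spatial shift by $x$ adds $x$ to all labels.

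Let $\Lambda$ be a finite set with edge-connected complement. Define $Z_\phi(\Lambda)$ as the sum of $\prod\rho(\gamma)$ over matching families in $\Lambda$ with outer label $\phi$. Translation invariance gives

$$
Z_{\phi'}(\Lambda)=Z_\phi(\Lambda+x),\qquad x\equiv\phi-\phi'\ (\mathrm{mod}\ k),\quad0\le x<k .\tag{S8}
$$

For a hole $h$ of $\gamma$, let $\phi(h)$ be its label. Let $h^\circ$ consist of its plaquettes that do not touch $\gamma$; this set again has edge-connected complement. For a contour with outer label $\phi$, define

$$
w(\gamma)=\rho(\gamma)\prod_h\frac{Z_{\phi(h)}(h^\circ)}{Z_\phi(h^\circ)} .
$$

Step 3 shows that the denominators do not vanish. Summing first over the outermost contours and iterating gives $Z_\phi(\Lambda)=\sum\prod w(\gamma)$. This sum runs over all families of non-touching contours in $\Lambda$ with outer label $\phi$, with no matching condition.

**Step 3: convergence.** We use the Kotecký–Preiss theorem [17] in the following form. There is $\epsilon_0(k)>0$ such that, if $|w(\gamma)|\le\epsilon_0^{|\gamma|}$, then these partition functions are nonzero and

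$$
\ln Z_\phi(\Lambda)=\sum_{Y\subset\Lambda}\Phi(Y),\qquad
\sum_{Y\ni y}|\Phi(Y)|\,e^{|Y|}\le\frac1{16k}\tag{S9}
$$

for every plaquette $y$. The sums run over connected clusters $Y$ of contours, and $|Y|$ is the area of a cluster. The weight $\Phi(Y)$ depends only on the weights of the contours in $Y$.

Choose $\epsilon=\epsilon_0/(32e)$. We prove $|w(\gamma)|\le\epsilon_0^{|\gamma|}$ by induction on the area of $\gamma$ together with its holes.

Contours inside $h^\circ$, or inside its translates, have smaller filled area. So Eq. (S9) applies to both $Z_\phi(h^\circ)$ and $Z_\phi(h^\circ+x)$. In the difference of their logarithms, the clusters contained in both sets cancel. Every remaining cluster meets the symmetric difference of the two sets.

The size of this symmetric difference is at most $2k$ times the number of horizontal runs of $h^\circ$. Each run has, immediately to its left, a plaquette that touches $\gamma$. All holes together therefore have at most $8|\gamma|$ runs. Equations (S8) and (S9) give

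$$
\Big|\prod_h\frac{Z_{\phi(h)}(h^\circ)}{Z_\phi(h^\circ)}\Big|\le\exp\Big(\frac{16k|\gamma|}{16k}\Big)=e^{|\gamma|}.
$$

With Eq. (S7), this closes the induction.

**Step 4: the gap.** Following the method of Ref. [18], fix $L$ and take any vector $v$ in the sector with $\|v\|\le\epsilon^L$. Consider

$$
Z_N=\langle\Omega+v|e^{-N\tau\bar H}|\Omega+v\rangle .
$$

Add rows $t=0$ and $t=N+1$ to the rectangle. Declare each of them entirely quiet for the term $\Omega$ and entirely noisy for the term $v$. A noisy end row contributes a factor of modulus at most $\epsilon^L$, so Eq. (S7) still holds.

Contours containing an end row never lie in a hole, and their own holes contain only ordinary contours. Step 3 therefore bounds their weights too, and $\ln Z_N$ has the expansion (S9).

Clusters without end rows are invariant under time translation and independent of $v$. Let $\Phi_m$ be the total weight of those with height $m$ and a given lowest row. Then $|\Phi_m|\le Le^{-m}$, and these clusters contribute $\sum_{m\le N}(N-m+1)\Phi_m$.

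Clusters that contain an end row and have height at most $N$ have weights independent of $N$. Taller clusters contribute $O(e^{-N})$. Hence

$$
\ln|Z_N|=-\tau EN+A(v)+O(e^{-N}),
$$

with $E$ independent of $v$. Only the prefactor of the error depends on $L$, not its rate.

Now $Z_N$ is a sum of exponentials with nonnegative coefficients. So the spectral measure of $\Omega+v$ has weight at $E$, none below $E$, and none in $(E,E+1/\tau)$. The vectors $\Omega+v$ span the sector. Thus $E$ is the ground energy, and the gap above it is at least $1/\tau=c'\delta$.

The difference of the two lowest eigenvalues, counted with multiplicity, is continuous in $g$. It takes values in $\{0\}\cup[1/\tau,\infty)$ and is positive at $g=0$. It therefore never vanishes, which proves (i).

**Step 5: long-range order.** We use the spectral flow of Ref. [19]. Along a path with gap at least $1/\tau$, the ground-state projector $\Pi$ satisfies $\partial_g\Pi=i[\mathcal D,\Pi]$, where

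$$
\mathcal D=\int dt\,f_\tau(t)\sum_je^{it\bar H}V_je^{-it\bar H}.
$$

The function $f_\tau$ is bounded and decays faster than any power. All operators here preserve the sector, so only the gap within the sector is needed.

The Lieb–Robinson bound on $\bigotimes_j\mathbb C^4$ gives

$$\sum_j\big\|[e^{it\bar H}V_je^{-it\bar H},d_x]\big\|\le C_1(1+|t|),$$

uniformly in $L$ and $x$. Hence $|\partial_g\langle d_x\rangle|\le C$. Integrating from $g=0$ proves (ii).

For finite-range, translation-invariant interactions, the flows on $[-L,L]$ converge to an automorphism that commutes with translations [19]. Applied to the infinite crystal, it gives a $k$-periodic limit state.

For gauge-invariant local $O$, the gap inequality

$$\langle O^\dagger[H,O]\rangle\ge c'\delta\,\big(\langle O^\dagger O\rangle-|\langle O\rangle|^2\big)$$

passes to the limit. Equation (8) distinguishes the $k$ translates, which proves (iii). $\blacksquare$

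## IV. A bound at the rubidium coupling

Set $\lambda=1$ and $\eta=0.16$. Positivity of a $2\times2$ matrix gives $gV_j\ge-\eta P_j-(g^2/\eta)\,d_j$. Thus $H-qL\ge H_0'$, where $H_0'$ has the parameters

$$W'=W-\eta=4,\qquad\nu'=\nu+g^2/\eta=0.596 .$$

These lie at the Ising point, inside the $\mathbb Z_4$ window. Let $f$ be the fraction of bonds in cells of length other than 4. By Eq. (S3), $H_0'\ge L(\varepsilon_4'+\delta'f)$, with

$$
\delta'=\min\{(\nu_3-\nu')/12,\ (\nu'-\nu_4)/20\}>0.0179 .
$$

For an upper bound, use the crystal of $H_0'$ as a trial state. Its cell wave function has components on $rl$, $(ll+rr)/\sqrt2$ and $lr$ proportional to

$$
\Big(\frac{\sqrt2}{4-\mathcal E_4},\ 1,\ \frac{\sqrt2}{-\mathcal E_4}\Big),\qquad\mathcal E_4=-1.60387\ldots
$$

The probability of $rl$ is therefore $\kappa<0.0346$. The spin exchange has zero expectation in this state, so the trial energy is $L[\varepsilon_4'+(\eta\kappa+g^2/\eta)/4]$.

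For $|U_2|\le0.005U_0$ and $W=4.16$ we have $|g|<0.0296$. Comparing the two bounds gives

$$
\langle f\rangle\le\frac{\eta\kappa+g^2/\eta}{4\delta'}<\frac{0.0111}{0.0716}<0.16 .\qquad\blacksquare
$$

## V. Exact eigenstates

Let $N_{j,+}$ project on the upper dressed state $(|l\rangle-|r\rangle)/\sqrt2$. On an occupied bond, $X_j=1-2N_{j,+}$. There are $L-2\sum_jd_j$ occupied bonds. For $2\lambda-\nu=g^2/W$, Eq. (3) therefore becomes

$$
H=(q-\lambda)L+2\lambda\sum_jN_{j,+}+\frac1W\sum_j|\chi\rangle\langle\chi|_j,\qquad
|\chi\rangle=W|rl\rangle+g|\triangleright\triangleleft\rangle .\tag{S10}
$$

Every term in the two sums is nonnegative. A vector is annihilated by all of them exactly when it has the form $\sum_D\psi(D)|D\rangle$, with

$$\tfrac W2\psi(D)+g\,\psi(D\cup\{j\})=0$$

whenever a pair can be added to $D$ at $j$. On a ring, Eq. (9) is the only solution.

A periodic ground state of the infinite chain minimizes the energy per site. Every nonnegative term in Eq. (S10) must then have zero expectation. On a finite interval, the common kernel of these terms is spanned by four vectors of the form (9). They are labeled by the pair occupations of the two end sites.

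Observables in the interior do not connect different labels. Their expectations in each of the four vectors are computed with the transfer matrix

$$
\begin{pmatrix}1&\sqrt z\\ \sqrt z&0\end{pmatrix},\qquad z=\frac{W^2}{4g^2},
$$

whose eigenvalues are $(1\pm\sqrt{1+4z})/2$. This matrix is primitive. As the interval grows, all four expectations therefore converge to the same translation-invariant limit. This proves uniqueness, and the ratio of the eigenvalues gives $\xi^{-1}=2\,\mathrm{arsinh}(|g|/W)$. $\blacksquare$

For the second eigenstate, write $X_j=2N_{j,-}-1$ on occupied bonds, where $N_{j,-}$ projects on the lower dressed state. At $\nu=-2\lambda-g^2/W$,

$$
H=(q+\lambda)L-2\lambda\sum_jN_{j,-}+\frac1W\sum_j|\chi\rangle\langle\chi|_j .
$$

Take Eq. (9) with upper dressed states and with amplitude $+W/2g$ per pair. It is annihilated by every term in both sums, so its energy is $(q+\lambda)L$.

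The all-$l$ product state has mean energy $qL$. The product of upper dressed states has mean energy $(q+\lambda+W/4)L$. The eigenstate is therefore extensively far from both edges of the spectrum.
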